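\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spn}{span}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{pro}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmr}[lma]{Remark}
\newtheorem{dsc}[lma]{}

\begin{document}

\title[Configurations with restricted rotations]{Configurations with restricted rotations near sets of positive upper density in $\BR^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ziegler proved that, for every finite $V\subset\BR^m$, $m\ge2$, a set of positive upper density comes arbitrarily close to a rotated and translated copy of $rV$ once $r$ is large. We show that the rotation can be taken from any closed connected group $K\subset SO(m)$ with no nonzero fixed vector, for instance the circle of scalars acting on $\BC^n$. It can moreover be taken within $O(r^{-1/s})$ of any prescribed element of $K$. The integer $s$ is explicit and optimal, and equals $2$ for $SO(m)$. We also characterize the $C^1$ families that can locally replace the rotations, and the families of configurations that can be avoided.
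\end{abstract}

\maketitle

\section{Introduction}

The upper (Banach) density of a measurable set $E\subset\BR^m$ is
\[
\bar D(E):=\limsup_{|S|\to\infty}\frac{|S\cap E|}{|S|},
\]
where $S$ is a cube and $|\cdot|$ is Lebesgue measure. Furstenberg, Katznelson and Weiss \cite{FKW} proved that a planar set with $\bar D(E)>0$ realizes every large distance; see also \cite{Bo,FM}. Given enough dimensions, the same holds for congruent copies of large dilates of simplices (Bourgain \cite{Bo}), of products of simplices (Lyall and Magyar \cite{LM}), and, by a recent preprint of Magyar and Sun \cite{MS}, of all finite subsets of spheres. It fails for three-term progressions \cite{Bo}, and indeed for every configuration that does not lie on a sphere \cite{Gr}.

For general configurations one therefore passes to the open $\delta$-neighborhood $E_\delta$ of $E$. We identify $u=(u_1,\dots,u_k)\in Z:=(\BR^m)^k$ with the configuration $\{0,u_1,\dots,u_k\}$, and we let a matrix act by $Pu=(Pu_1,\dots,Pu_k)$. The following theorem extends the case $m=k=2$, which is in \cite{FKW}.

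\begin{thm}[Ziegler \cite{Z}]\label{thm:Z}
Suppose $m\ge2$, $\bar D(E)>0$ and $u\in Z$. There is $r_0$ such that, whenever $r>r_0$ and $\delta>0$, the set $E_\delta$ contains a translate of $rPu$ for some $P\in SO(m)$.
\end{thm}

We determine how much freedom of rotation this theorem needs. Put
\[
\Delta_E(u):=\inf_{\delta>0}\bar D\bigl(E_\delta\cap(E_\delta-u_1)\cap\dots\cap(E_\delta-u_k)\bigr).
\]
If $\Delta_E(u)>0$, then every $E_\delta$ contains a translate of $u$. Throughout, $\kappa>0$ is a constant that depends only on $k$ and $\bar D(E)$; it is defined in \ref{dsc:sz}. Matrices carry the operator norm.

Let $K$ be a closed connected subgroup of $SO(m)$, with Lie algebra $\fk$. Call $u\ne0$ \emph{balanced} if each $u_i$ is orthogonal to all vectors fixed by $K$, that is, if $\int_KPu\,dP=0$. When $K$ fixes no nonzero vector, every $u\neq0$ is balanced. For balanced $u$, let $s=s(K,u)$ be the least integer such that
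\[
\spn\{X^ju: X\in\fk,\ 1\le j\le s\}=W_u:=\spn(Ku).
\]
Such an integer exists: a linear functional that kills all $X^ju$, $j\ge1$, is constant on $Ku=\exp(\fk)u$, and the constant is its average, which is $0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $K\subset SO(m)$ be a closed connected subgroup and $0\ne u\in Z$.
\begin{enumerate}
\item[(a)] Suppose $u$ is balanced and $\bar D(E)>0$. There are $B,r_0$ such that for every $r>r_0$ and every $P_0\in K$ there is $P\in K$ with
\[
\|P-P_0\|\le Br^{-1/s}\qquad\text{and}\qquad\Delta_E(rPu)\ge\kappa .
\]
\item[(b)] The exponent is optimal for every balanced $u$. There are a set $E$ with $\bar D(E)>0$ and $b,\delta>0$ such that for every large $r$ there is $P_0\in K$ for which $E_\delta$ contains no translate of any $rPu$ with $P\in K$, $\|P-P_0\|\le br^{-1/s}$.
\item[(c)] If $u$ is not balanced, there are a set $E$ with $\bar D(E)>0$, a $\delta>0$ and arbitrarily large $r$ for which $E_\delta$ contains no translate of any $rPu$, $P\in K$.
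\end{enumerate}
\end{thm}

For $K=SO(m)$ we have $s=2$ (Lemma \ref{lma:two}). Thus the orientation in Theorem \ref{thm:Z} can be prescribed up to an error $O(r^{-1/2})$, and no better. We also have $s=2$ for the circle of scalars acting on $\BC^n=\BR^{2n}$. So in even dimensions a single rotation parameter suffices: for every finite $V\subset\BC^n$ and every large $r$, each $E_\delta$ contains a set $x+zV$ with $z\in\BC$, $|z|=r$.

In fact the rotations need not form a group, and the members of the family need not be congruent.

\begin{thm}\label{thm:C1}
Let $\Omega\subset\BR^p$ be open and let $\gamma:\Omega\to Z$ be of class $C^1$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every nonempty open $U\subset\Omega$, the affine hull of $\gamma(U)$ contains $0$.
\item[(ii)] For every such $U$, every $E$ with $\bar D(E)>0$ and all sufficiently large $r$, there is $t\in U$ with $\Delta_E(r\gamma(t))\ge\kappa$.
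\end{enumerate}
\end{thm}

For analytic $\gamma$ and connected $\Omega$, condition (i) says only that the affine hull of $\gamma(\Omega)$ contains $0$. The theorem is false for Lipschitz maps (Remark \ref{rmr:lip}).

The next result treats all shapes and all sizes at once. A \emph{$K$-form} is a linear map $\varphi:Z\to\BR^m$ with $\varphi(Pu)=P\varphi(u)$ for $P\in K$. Examples are the maps $\sum a_iu_i$ with real $a_i$.

\begin{thm}\label{thm:forms}
Let $K\subset SO(m)$ be a closed connected subgroup with no nonzero fixed vector, and let $\bar D(E)>0$. There are finitely many $K$-forms $\varphi_1,\dots,\varphi_J$ such that every $u\in Z$ with
\[
|\varphi_j(u)|\notin[1,2]\qquad(1\le j\le J)
\]
satisfies $\Delta_E(Pu)\ge\kappa$ for some $P\in K$.

Conversely, for any $K$-forms $\varphi_1,\dots,\varphi_J$ there are $E$ with $\bar D(E)>0$ and $\delta>0$ such that $E_\delta$ contains no translate of $Pu$ whenever $P\in K$ and some $|\varphi_j(u)|$ lies in $[1,2]$.
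\end{thm}

The converse, applied to the form $u_2-2u_1$ and the configurations $(v,(2+\varepsilon)v)$, shows that the threshold $r_0$ need not be locally bounded in $u$. The first part gives the correct uniform statement: the exceptional scales of each $u$ lie in $J$ intervals $[a,2a]$, with $J$ independent of $u$.

Finally, we can place the copy in $E$ itself by perturbing the matrix $rP$.

\begin{thm}\label{thm:exact}
Let $K,u,E$ be as in Theorem \ref{thm:main}(a), and let $\varepsilon>0$. For every large $r$ there are $P\in K$ and $M\in\spn K$ such that $\|M-rP\|<\varepsilon$ and $E$ contains a translate of $Mu$. In particular, if $E\subset\BC^n$ and $V\subset\BC^n$ is finite, the gaps in the set $\{|z|:x+zV\subset E\text{ for some }x\}$ tend to $0$ at infinity.
\end{thm}

For the circle of scalars one cannot take $M=rP$, even for the corner $\{(0,0),(1,0),(0,1)\}$, since Bourgain's example pulls back under $(z_1,z_2)\mapsto z_1+2z_2$; compare \cite{DKR}. We do not determine the pairs $(K,u)$ for which $M=rP$ is possible, and we obtain no rate in Theorem \ref{thm:exact}.

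Ziegler averages along a generic tangent line to the dilated orbit and passes to a pro-nilfactor. This requires the individual translations involved to act ergodically, which cannot be arranged for a general subgroup. For the circle acting on $\BC^n$, for example, one meets $n$ arbitrary commuting actions of $\BC$. In addition, Theorem \ref{thm:main}(a) must cover nongeneric orientations. We use no nilfactors. We show instead that multiple correlations have their usual mean value along any measures that are almost invariant in one direction, then in a second direction modulo the first, and so on (Proposition \ref{pro:tri}). Short pieces of large analytic curves give such measures.

The proof builds on several earlier ideas. For ordinary averages, Proposition \ref{pro:tri} is a form of the convergence theorem of Tao \cite{T} and Austin \cite{A1}, and we adapt the box seminorms and the cubic extension from Host's proof \cite{H}. Testing against a weak limit of the averages is a device used by Frantzikinakis \cite{Fr}. Our induction is related to Bergelson's PET induction \cite{Be}, and most closely to Austin's treatment of polynomial flows \cite{A2}. Dilated curves on nilmanifolds were studied in \cite{BF,KSS}. The tangent line approximation in the proof of Theorem \ref{thm:C1} is taken from \cite{Z}.

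\section{Translation to a Problem on Correlations.}

We encode $E$ by a uniformly continuous function on $Z$. This is a variant of the correspondences in \cite{FKW,Mo}, phrased in terms of means. Vector spaces below are Euclidean, functions to be averaged are real, bounded and Borel, and measures are Borel probability measures.

\begin{dfn}
An \emph{invariant mean} on a vector space $G$ is a positive linear functional $\BM$ on the functions on $G$, with $\BM1=1$, such that
\begin{equation}\label{eq:inv}
\BM_x\int F(x+a(y),y)\,d\mu(y)=\BM_x\int F(x,y)\,d\mu(y)
\end{equation}
for every measure $\mu$ on a vector space $Y$, every Borel map $a:Y\to G$ and every function $F$ on $G\times Y$. We write $\|f\|_2=(\BM f^2)^{1/2}$.
\end{dfn}

Let $\bar D(E)>0$. After removing a null set we may assume that $E$ is Borel. Choose cubes $S_n$ with $|S_n|\to\infty$ and $|S_n\cap E|/|S_n|\to\bar D(E)$. Let $\BM f$ be the limit of $|S_n|^{-1}\int_{S_n}f$ along a nonprincipal ultrafilter. By dominated convergence,
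\[
\int\frac{|S_n\triangle(S_n+a(y))|}{|S_n|}\,d\mu(y)\longrightarrow0 .
\]
So $\BM$ is an invariant mean on $\BR^m$, and $\BM1_E=\bar D(E)$.

Let $p_\tau$ be the centered Gaussian measure with covariance $\tau I$, and set
\[
f_\tau=1_E*p_\tau,\qquad c_\tau(u)=\BM_x\,f_\tau(x)f_\tau(x+u_1)\cdots f_\tau(x+u_k).
\]
The functions $f_\tau$ and $c_\tau$ are Lipschitz, and $\BM f_\tau=\bar D(E)$ by \eqref{eq:inv}.

\begin{lma}\label{lma:c}
As $\tau\to0$, $c_\tau$ converges uniformly to a uniformly continuous function $c:Z\to[0,1]$, and $c\le\Delta_E$.
\end{lma}

\begin{proof}
Put $a(\tau)=\BM(1_Ef_\tau)$. By \eqref{eq:inv}, $\BM(f_\tau f_{\tau'})=a(\tau+\tau')$. Since $f_{\tau+\tau'}^2\le f_\tau^2*p_{\tau'}$, the bounded function $a(2\tau)=\BM f_\tau^2$ is nonincreasing, so it has a limit at $0$. Hence
\[
\|f_\tau-f_{\tau'}\|_2^2=a(2\tau)+a(2\tau')-2a(\tau+\tau')\longrightarrow0\qquad(\tau,\tau'\to0).
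\]
The first assertion follows from $|c_\tau-c_{\tau'}|\le(k+1)\|f_\tau-f_{\tau'}\|_2$. Outside $E_\delta$ we have $f_\tau\le p_\tau\{|y|\ge\delta\}$. Therefore
\[
c_\tau(u)\le\bar D\bigl(E_\delta\cap(E_\delta-u_1)\cap\dots\cap(E_\delta-u_k)\bigr)+p_\tau\{|y|\ge\delta\},
\]
and we let $\tau\to0$.
\end{proof}

All our counterexamples are Bohr sets. Write $\|t\|_{\BZ}$ for the distance from $t$ to $\BZ$.

\begin{lma}\label{lma:bohr}
Let $\Xi\subset Z$ be finite and $\eta>0$. There are $E\subset\BR^m$ with $\bar D(E)>0$ and $\delta>0$ such that, if $E_\delta$ contains a translate of $u$, then $\|\xi\cdot u\|_{\BZ}<\eta$ for all $\xi\in\Xi$.
\end{lma}

\begin{proof}
Let $E$ consist of the $x$ with $\|\xi_i\cdot x\|_{\BZ}<\eta/(4k)$ for all $\xi=(\xi_1,\dots,\xi_k)\in\Xi$ and all $i$. Map $\BR^m$ to a torus by $x\mapsto(\xi_i\cdot x)_{\xi,i}$, and cut the torus into finitely many small boxes. The preimage of each box lies in a translate of $E$. So finitely many translates of $E$ cover $\BR^m$, and $\bar D(E)>0$. For small $\delta$ we have $\|\xi_i\cdot x\|_{\BZ}<\eta/(2k)$ on $E_\delta$. If $x,x+u_i\in E_\delta$, this gives $\|\xi_i\cdot u_i\|_{\BZ}<\eta/k$. Now sum over $i$.
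\end{proof}

Let $\caA$ be a finite-dimensional space of real functions, each analytic on a neighborhood of $[0,1]$. An \emph{$\caA$-curve} in a vector space $W$ is a map $\gamma:[0,1]\to W$ with $\xi\cdot\gamma\in\caA$ for all $\xi\in W$. We write $\osc g=\max g-\min g$. The positive parts of Theorems \ref{thm:main}--\ref{thm:forms} will follow from the next statement, in which finitely many linear functionals account for all obstructions.

\begin{thm}[Correlation Version]\label{thm:corr}
Given $E$, $k$ and $\caA$, there are a finite set $\Xi\subset Z$ and $L\ge1$ with the following property. Let $\gamma$ be an $\caA$-curve in $Z$ such that for each $\xi\in\Xi$
\begin{equation}\label{eq:alt}
\text{either}\quad\max|\xi\cdot\gamma|<1/L\quad\text{or}\quad\osc(\xi\cdot\gamma)>L .
\end{equation}
Then $\int_0^1c(\gamma(t))\,dt\ge3\kappa$.
\end{thm}

\section{Preliminaries.}

\begin{dsc}{\bf Correlations.}
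Let $\BM$ be an invariant mean on $G$, let $A_0,\dots,A_n:W\to G$ be linear maps, and let $f_0,\dots,f_n$ be functions on $G$ with $|f_i|\le1$. The associated \emph{correlation on $W$} assigns to each measure $\nu$ on $W$ the number
\[
C(\nu)=\BM_x\int\prod_{i=0}^nf_i(x+A_iw)\,d\nu(w).
\]
It is affine in $\nu$, and $|C(\nu)-C(\nu')|\le\|\nu-\nu'\|$, where the norm is total variation. We denote by $T_w\nu$ the translate of $\nu$ by $w$, and by $\lambda_R$ the uniform measure on the ball of radius $R$ about $0$ in $W$.

By a \emph{net} we mean a family indexed by a set equipped with an ultrafilter. Limits of nets are taken along that ultrafilter, and ``most $\alpha$'' means all $\alpha$ in some member of it. An iterated limit $\lim_\rho\lim_\alpha$ is again a limit of this kind, on the set of pairs $(\rho,\alpha)$.
\end{dsc}

\begin{dfn}
Let $e_1,\dots,e_d$ be an orthogonal basis of $W$, and let $\pi_l$ be the orthogonal projection onto $\{e_1,\dots,e_{l-1}\}^\perp$. A net of measures $(\nu_\alpha)$ on $W$ is \emph{triangular} for this basis if, for all $1\le l\le d$ and $H>0$,
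\begin{equation}\label{eq:tri}
\lim_\alpha\sup_{|h|\le H}\|T_{he_l}\pi_l\nu_\alpha-\pi_l\nu_\alpha\|=0 .
\end{equation}
\end{dfn}

Along any ultrafilter for which $R\to\infty$, the net $(\lambda_R)$ is triangular for every orthogonal basis.

\begin{dsc}{\bf The type of a correlation.}\label{dsc:type}
Fix the basis. By \eqref{eq:inv} we may subtract $A_0$ from all the maps. We may also merge equal maps by multiplying their functions. So we assume that $A_0=0$ and $A_i\ne0$ for $i\ge1$.

The \emph{leading term} of $A_i$, $i\ge1$, is the pair $(l,A_ie_l)$, where $l$ is least with $A_ie_l\ne0$. List the distinct leading terms as
\[
(l_1,b_1),\dots,(l_q,b_q),\qquad l_1\le\dots\le l_q,
\]
and let $I_j$ be the set of $i$ for which $A_i$ has leading term $(l_j,b_j)$. The \emph{type} is the vector $(q_1,\dots,q_d)$ with $q_l=\#\{j:l_j=l\}$. It depends on which map is listed first. Types are well ordered by the lexicographic order.
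\end{dsc}

Let $\sigma_H$ be the distribution of $t-t'$, where $t,t'$ are independent and uniform on $[0,H]$, and let $\sigma_H^q$ be its $q$-fold product. The following van der Corput estimate is modeled on \cite{H}.

\begin{lma}\label{lma:vdc}
In the notation of \ref{dsc:type}, if $(\nu_\alpha)$ is triangular, then for every $H>0$
\[
\Bigl(\lim_\alpha C(\nu_\alpha)\Bigr)^{2^q}\le\BM_x\int\prod_{\epsilon\in\{0,1\}^q}f_0\Bigl(x+\sum_{j=1}^q\epsilon_jh_jb_j\Bigr)\,d\sigma_H^q(h).
\]
\end{lma}

\begin{proof}
We prove more generally that the inequality holds when all the $f_i$ depend on a parameter $y$, which on both sides is integrated inside the mean against a fixed measure $\mu$. Thus let
\[
\Lambda=\lim_\alpha\BM_x\iint\prod_if_i(x+A_iw,y)\,d\nu_\alpha(w)\,d\mu(y).
\]
We use induction on $q$. For $q=0$ there is equality.

Let $q\ge1$ and $l=l_1$. Every $A_i$ vanishes on $e_1,\dots,e_{l-1}$, so the integrand depends on $w$ only through $\pi_lw$. By \eqref{eq:tri} and \eqref{eq:inv}, $\Lambda$ is unchanged if we substitute $w-te_l$ for $w$ and $x+tb_1$ for $x$, and average over $t\in[0,H]$ inside the mean. The $i$th factor becomes
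\[
f_i(x+A_iw+ta_i,y),\qquad a_i=b_1-A_ie_l .
\]
For $i\in I_1$ we have $a_i=0$, so these factors do not depend on $t$. We remove them by the Cauchy--Schwarz inequality, which holds for any positive functional:
\[
\Lambda^2\le\lim_\alpha\BM_x\iint\Bigl(\frac1H\int_0^H\prod_{i\notin I_1}f_i(x+A_iw+ta_i,y)\,dt\Bigr)^2d\nu_\alpha(w)\,d\mu(y).
\]
Expand the square using variables $t,t'$, and substitute $w+t'e_l$ for $w$ and $x-t'b_1$ for $x$. The right side becomes
\[
\Lambda'=\lim_\alpha\BM_x\iiint\prod_{i\notin I_1}f_i'(x+A_iw,y,h_1)\,d\nu_\alpha(w)\,d\mu(y)\,d\sigma_H(h_1),
\]
where $f_i'(x,y,h_1)=f_i(x,y)f_i(x+h_1a_i,y)$. The remaining leading terms are $(l_j,b_j)$ for $2\le j\le q$, and $a_0=b_1$. Since $\Lambda^{2^q}\le(\Lambda')^{2^{q-1}}$, the induction hypothesis with parameter $(y,h_1)$ completes the proof.
\end{proof}

\begin{dsc}{\bf Multidimensional Szemer\'edi.}\label{dsc:sz}
We write $\one_j$ for the $j$th standard basis vector. The only deep result we use is the following.

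\begin{thm}[Furstenberg and Katznelson \cite{FK}]\label{thm:FK}
For $k\ge1$ and $\theta>0$ there is $N$ such that every subset of $\{1,\dots,N\}^k$ with at least $\theta N^k$ elements contains $a,a+n\one_1,\dots,a+n\one_k$ for some $a$ and some $n\ge1$.
\end{thm}

We take $\theta=\bar D(E)/4$ and the least corresponding $N$, and we define $\kappa$ by $4\kappa=\theta^{k+2}N^{-k-1}$.
\end{dsc}

\section{The Main Theorem}

\begin{pro}\label{pro:tri}
For every correlation $C$ on $W$ the limit $\bar C=\lim_{R\to\infty}C(\lambda_R)$ exists, and $\lim_\alpha C(\nu_\alpha)=\bar C$ for every triangular net $(\nu_\alpha)$.
\end{pro}

\begin{proof}
Fix an orthogonal basis and two nets $(\nu_\alpha)$, $(\nu'_\beta)$ that are triangular for it. Since $(\lambda_R)$ is triangular along every ultrafilter with $R\to\infty$, it suffices to prove that
\begin{equation}\label{eq:same}
\lim_\alpha C(\nu_\alpha)=\lim_\beta C(\nu'_\beta).
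\end{equation}
We do this by induction on the type, for all $G$ and $\BM$ simultaneously. We use the notation of \ref{dsc:type}. If $q=0$, then $C$ is constant. Let $q\ge1$.

Let $\caH$ be the Hilbert space obtained from the functions on $G$ by dividing out the null space of $\|\cdot\|_2$ and completing. Put
\[
D_\nu(x)=\int\prod_{i=1}^nf_i(x+A_iw)\,d\nu(w),\qquad D=\tfrac12\bigl(\lim_\alpha D_{\nu_\alpha}-\lim_\beta D_{\nu'_\beta}\bigr),
\]
where the limits are weak limits in $\caH$. As $C(\nu)=\langle f_0,D_\nu\rangle$, it is enough to show that $D=0$. The functions bounded by $1$ form a convex set, and $D$ lies in its weak closure, hence in its norm closure. Given $\eta>0$, choose a function $g$ with $|g|\le1$ and $\|g-D\|_2\le\eta$.

On $G'=G\times\BR^q$ define
\[
\BM'F=\lim_H\BM_x\int F(x,h)\,d\sigma_H^q(h),
\]
along an ultrafilter with $H\to\infty$. This is an invariant mean. Indeed, shifts of $x$ are covered by \eqref{eq:inv} for $\BM$, with $h$ included among the parameters. A shift of $h$ by $a(y)$ causes an error of at most $\sup|F|\int\|T_{a(y)}\sigma_H^q-\sigma_H^q\|\,d\mu(y)$, which tends to $0$.

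For $1\le j\le q$ let
\[
F_j(x,h)=\prod_\epsilon g(x+\epsilon_1h_1b_1+\dots+\epsilon_qh_qb_q),
\]
the product being over those $\epsilon\in\{0,1\}^q$ whose first nonzero coordinate is the $j$th. Then $F_j$ is invariant under translation by multiples of $b_j'=(b_j,-\one_j)\in G'$. We regard functions on $G$ as functions on $G'$ that do not depend on $h$, and set
\[
Q(f)=\BM'(fF_1\cdots F_q).
\]
Since $|Q(f)|\le\|f\|_2$, this extends to a linear functional on $\caH$ of norm at most $1$.

We claim that $Q(D)=0$. Write $w=\sum w_le_l$, and define linear maps $W\to G'$ by
\[
A_i'w=(A_iw,-w_{l_j}\one_j)\quad(i\in I_j),\qquad A_j''w=w_{l_j}b_j'\quad(1\le j\le q).
\]
The invariance of the $F_j$ gives
\[
Q(D_\nu)=\BM'_z\int\prod_{i=1}^nf_i(z+A_i'w)\prod_{j=1}^qF_j(z+A_j''w)\,d\nu(w).
\]
This is a correlation on $W$. We compute its type with $A_q''$ listed first. Let $A$ be either $A_j''$ or one of the $A_i'$ with $i\in I_j$. Then $A$ vanishes on $e_1,\dots,e_{l_j-1}$, and $Ae_{l_j}=b_j'$. There are two cases.
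\begin{itemize}
\item If $j<q$, then $A-A_q''$ has leading term $(l_j,\,b_j'-A_q''e_{l_j})$. This vector is nonzero because its $h_j$-coordinate is $-1$, and it depends only on $j$.
\item If $j=q$, then $A-A_q''$ vanishes on $e_1,\dots,e_{l_q}$.
\end{itemize}
So the new type $(q_l')$ satisfies $q_l'\le q_l$ for $l<l_q$, and $q'_{l_q}<q_{l_q}$. It is therefore lexicographically smaller. By induction, \eqref{eq:same} holds for the correlation $\nu\mapsto Q(D_\nu)$, which proves the claim.

It follows that $Q(g)=Q(g-D)\le\eta$. Apply Lemma \ref{lma:vdc} with $g$ in place of $f_0$, and take the limit in $H$. This gives
\[
\Bigl|\lim_\alpha\langle g,D_{\nu_\alpha}\rangle\Bigr|^{2^q}\le Q(g)\le\eta,
\]
and the same bound holds for $(\nu_\beta')$. Hence $\|D\|_2^2\le\langle g,D\rangle+\eta\le\eta^{2^{-q}}+\eta$. Since $\eta$ is arbitrary, $D=0$.
\end{proof}

\begin{lma}\label{lma:pos}
Let $W$ be a subspace of $Z$, and let $f$ be $1_E$ or one of the $f_\tau$. Then the correlation on $W$ given by
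\begin{equation}\label{eq:Cf}
C(\nu)=\BM_x\int f(x)f(x+u_1)\cdots f(x+u_k)\,d\nu(u)
\end{equation}
satisfies $\bar C\ge4\kappa$.
\end{lma}

\begin{proof}
This is the usual averaging argument of Varnavides. Let $\theta,N$ be as in \ref{dsc:sz}, and let $a$ range over $\{1,\dots,N\}^k$. Every $F:\BZ^k\to[0,1]$ satisfies
\[
\sum_a\sum_{n=1}^NF(a)\prod_{i=1}^kF(a+n\one_i)\ge\theta^{k+1}\Bigl(N^{-k}\sum_aF(a)-2\theta\Bigr).
\]
Indeed, if the right side is positive, then $F(a)\ge\theta$ for at least $\theta N^k$ values of $a$, and the left side is at least $\theta^{k+1}$ by Theorem \ref{thm:FK}. Take $F(a)=f(x+\sum a_iu_i)$, integrate against $d\lambda_R(u)$, and apply $\BM_x$. Using \eqref{eq:inv} and $\BM f=4\theta$, we get
\[
N^k\sum_{n=1}^NC(\lambda_{nR})\ge2\theta^{k+2}.
\]
Now let $R\to\infty$.
\end{proof}

We next obtain triangular nets from curves.

\begin{pro}\label{pro:curves}
Let $C$ be a correlation on $W$, and let $\psi$ be an absolutely continuous measure on $W$. Let $(\gamma_\alpha)$ be a net of $\caA$-curves in $W$ such that $\osc(\xi\cdot\gamma_\alpha)\to\infty$ for every nonzero $\xi\in W$. Then
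\[
\lim_\alpha\int_0^1C(T_{\gamma_\alpha(t)}\psi)\,dt=\bar C .
\]
\end{pro}

\begin{proof}
The case $W=\{0\}$ is trivial. Fix $t_0\in[0,1)$, and for small $\rho>0$ put
\[
\nu_{\rho,\alpha}=\frac1\rho\int_{t_0}^{t_0+\rho}T_{\gamma_\alpha(t)}\psi\,dt .
\]
We regard these measures as a net with limit $\lim_\rho\lim_\alpha$, where $\rho\to0$ along an ultrafilter. We construct a basis for which this net is triangular.

Suppose that $e_1,\dots,e_{l-1}$ have been chosen and do not span $W$. They determine $\pi_l$. By hypothesis $v_\alpha:=\max|\pi_l\gamma_\alpha'|\to\infty$. The maps $\beta_\alpha=\pi_l\gamma_\alpha'/v_\alpha$ lie on the unit sphere of a fixed finite-dimensional space of analytic maps. So they converge uniformly to an analytic map $\beta\not\equiv0$. Define $e_l$ to be its first nonzero Taylor coefficient at $t_0$:
\[
\beta(t)=(t-t_0)^j\bigl(e_l+O(t-t_0)\bigr),\qquad j\ge0 .
\]
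This vector is orthogonal to $e_1,\dots,e_{l-1}$.

To check \eqref{eq:tri}, fix $H>0$ and $0<\eta<1$. The measure $\bar\psi=\pi_l\psi$ is absolutely continuous on $\pi_lW$, so
\[
\omega(\varepsilon):=\sup\{\|T_y\bar\psi-\bar\psi\|:y\in\pi_lW,\ |y|\le\varepsilon\}\longrightarrow0\qquad(\varepsilon\to0).
\]
Let $\rho$ be so small that $|(t-t_0)^{-j}\beta(t)-e_l|<\eta$ on $(t_0,t_0+\rho]$. By continuity we can divide $[t_0+\eta\rho,t_0+\rho]$ into finitely many intervals $I$, each with a constant $a_I>0$ such that $|\beta/a_I-e_l|<2\eta$ on $I$. For most $\alpha$ we then have $|\beta_\alpha/a_I-e_l|<3\eta$ on each $I$. Let $|h|\le H$ and $\tilde h=h/(a_Iv_\alpha)$. Whenever $t,t+\tilde h\in I$, integration gives
\[
|\pi_l\gamma_\alpha(t+\tilde h)-\pi_l\gamma_\alpha(t)-he_l|\le3\eta H .
\]
Hence translation by $he_l$ changes $\int_IT_{\pi_l\gamma_\alpha(t)}\bar\psi\,dt$ by at most $|I|\,\omega(3\eta H)+4|\tilde h|$ in total variation. Since $\tilde h\to0$ uniformly in $h$, summing over $I$ yields
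\[
\lim_\alpha\sup_{|h|\le H}\|T_{he_l}\pi_l\nu_{\rho,\alpha}-\pi_l\nu_{\rho,\alpha}\|\le2\eta+\omega(3\eta H)
\]
for all small $\rho$. The term $2\eta$ accounts for the omitted interval $[t_0,t_0+\eta\rho]$. As $\eta$ is arbitrary, \eqref{eq:tri} holds for this $l$. Continuing in this way we obtain the required basis.

Now let $\Theta(t)=\lim_\alpha\int_0^tC(T_{\gamma_\alpha(t')}\psi)\,dt'$, which is a Lipschitz function. The map $w\mapsto T_w\psi$ is continuous in total variation, so $C$ commutes with the integral defining $\nu_{\rho,\alpha}$. By Proposition \ref{pro:tri},
\[
\lim_\rho\frac{\Theta(t_0+\rho)-\Theta(t_0)}{\rho}=\lim_\rho\lim_\alpha C(\nu_{\rho,\alpha})=\bar C .
\]
This holds for every $t_0$. So $\Theta'=\bar C$ almost everywhere, and $\Theta(1)=\bar C$.
\end{proof}

\begin{dsc}{\em Proof of Theorem \ref{thm:corr}.}
Suppose that for every pair $\alpha=(\Xi,L)$ there is an $\caA$-curve $\gamma_\alpha$ satisfying \eqref{eq:alt} with $\int_0^1c(\gamma_\alpha(t))\,dt<3\kappa$. The pairs are directed by inclusion of $\Xi$ and size of $L$. Choose an ultrafilter containing all the tails. Then for every $\xi\in Z$ either $\max|\xi\cdot\gamma_\alpha|\to0$ or $\osc(\xi\cdot\gamma_\alpha)\to\infty$.

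The $\xi$ of the first kind form a subspace. Let $W$ be its orthogonal complement, and let $\tilde\gamma_\alpha$ be the orthogonal projection of $\gamma_\alpha$ to $W$. Then $\max|\gamma_\alpha-\tilde\gamma_\alpha|\to0$, and $(\tilde\gamma_\alpha)$ satisfies the hypothesis of Proposition \ref{pro:curves}.

Choose $\tau$ with $|c-c_\tau|\le\kappa/4$, and let $C$ be the correlation \eqref{eq:Cf} on $W$ with $f=f_\tau$. Let $\psi=\lambda_\varepsilon$. Since $f_\tau$ is Lipschitz, for small $\varepsilon$ we have $|C(T_w\psi)-c_\tau(w)|\le\kappa/4$ for all $w\in W$. The uniform continuity of $c$, Proposition \ref{pro:curves} and Lemma \ref{lma:pos} now give
\[
\lim_\alpha\int_0^1c(\gamma_\alpha(t))\,dt=\lim_\alpha\int_0^1c(\tilde\gamma_\alpha(t))\,dt\ge\bar C-\frac\kappa2>3\kappa,
\]
a contradiction. \qed
\end{dsc}

It remains to choose suitable curves. We need two elementary facts about rotations.

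\begin{lma}\label{lma:two}
For every balanced $u$ we have $s(K,u)\ge2$. Equality holds if $K=SO(m)$, $m\ge2$, or if $K$ is the circle of scalars acting on $\BC^n$.
\end{lma}

\begin{proof}
Each $X\in\fk$ is antisymmetric, so $Xu\perp u$, and $s\ge2$. For equality it suffices that the matrices $X$ and $X^2$ span a space containing $K$. This is clear for the circle of scalars, which includes the case $SO(2)$. For $SO(m)$ with $m\ge3$, the matrices $-X^2$ include all orthogonal projections of rank two. If $p_1,p_2,p_3$ are mutually orthogonal projections of rank one, then $2p_1=(p_1+p_2)+(p_1+p_3)-(p_2+p_3)$. So the $X^2$ span the symmetric matrices, and the $X$ span the antisymmetric ones.
\end{proof}

\begin{lma}\label{lma:curve}
There is an analytic curve $P:\BR\to K$ with the following property. If $\xi,u\in Z$, $\int_KPu\,dP=0$, and $\xi\cdot P(t)u$ is constant on $[0,1]$, then $\xi\perp Ku$.
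\end{lma}

\begin{proof}
The constants and the matrix entries span a finite-dimensional space of functions on $K$. Choose finitely many points $\exp X_i$ whose values determine the members of this space. Take a polynomial curve $X(t)$ in $\fk$ that passes through all the $X_i$ for $t\in[0,1]$, and let $P(t)=\exp X(t)$. If $\xi\cdot P(t)u$ is constant, then $\xi\cdot Pu$ is constant on $K$. Its integral over $K$ is $0$, so it vanishes.
\end{proof}

\begin{dsc}{\em Proof of Theorem \ref{thm:main}.}
(a) By interpolation and rescaling, choose a polynomial curve $X:[0,1]\to\fk$ with $\|X(t)\|\le1$ on which no nonzero polynomial of degree at most $s$ on $\fk$ vanishes identically. Let $\caA$ consist of the polynomials of degree at most $s\deg X$, and let $\Xi,L$ be given by Theorem \ref{thm:corr}.

For $\zeta\in W_u$ put $p_{\zeta,j}(Y)=\zeta\cdot Y^ju/j!$, a homogeneous polynomial of degree $j$ on $\fk$. The map $p\mapsto\osc(p\circ X)$ is a norm on the polynomials of degree at most $s$ without constant term. It is therefore equivalent to the sum of the norms of the homogeneous components. Also, by the definition of $s$, the map $\zeta\mapsto(p_{\zeta,1},\dots,p_{\zeta,s})$ is injective on $W_u$. So there is $a>0$ such that
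\begin{equation}\label{eq:osc}
\osc\Bigl(\sum_{j=1}^s\rho^j\,p_{\zeta,j}\circ X\Bigr)\ge a\rho^s|\zeta|\qquad(\zeta\in W_u,\ 0<\rho\le1).
\end{equation}

Let $\xi'$ denote the orthogonal projection of $\xi$ to $W_u$. Choose $B>0$ so that $aB^s|\xi'|>L$ for every $\xi\in\Xi$ with $\xi'\ne0$. Given $r\ge B^s$ and $P_0\in K$, put $\rho=Br^{-1/s}$ and
\[
\gamma(t)=rP_0\sum_{j=0}^s\frac{\rho^j}{j!}X(t)^ju .
\]
This is an $\caA$-curve in $W_u$. Let $\xi\in\Xi$. If $\xi'=0$, then $\xi\cdot\gamma\equiv0$. Otherwise \eqref{eq:osc}, with $\zeta=P_0^{-1}\xi'$, gives $\osc(\xi\cdot\gamma)\ge ar\rho^s|\xi'|>L$. So \eqref{eq:alt} holds, and $\int_0^1c(\gamma(t))\,dt\ge3\kappa$.

Uniformly in $t$ and $P_0$,
\[
|rP_0e^{\rho X(t)}u-\gamma(t)|=O(r\rho^{s+1})=O(r^{-1/s}).
\]
Since $c$ is uniformly continuous, there is $r_0$, independent of $P_0$, such that
\begin{equation}\label{eq:final}
\int_0^1c\bigl(rP_0e^{\rho X(t)}u\bigr)\,dt\ge2\kappa\qquad(r>r_0).
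\end{equation}
Choose $t$ at which the integrand is at least $\kappa$, and let $P=P_0e^{\rho X(t)}$. Then $\|P-P_0\|\le\rho$, and $\Delta_E(rPu)\ge\kappa$ by Lemma \ref{lma:c}.

(b) By the minimality of $s$ there are $\xi\in W_u$ and $X_0\in\fk$ such that $\xi\cdot X^ju=0$ for all $X\in\fk$ and $1\le j<s$, while $\xi\cdot X_0^su\ne0$. Take $E,\delta$ from Lemma \ref{lma:bohr}, with $\Xi=\{\xi\}$ and $\eta=1/4$. Near $0$, the function $F(X)=\xi\cdot e^Xu$ satisfies
\[
\nabla F(X)=O(\|X\|^{s-1}),\qquad F(tX_0)=F(0)+a_0t^s+O(t^{s+1}),\quad a_0\ne0 .
\]
By the intermediate value theorem, for each large $r$ there is $t_r=O(r^{-1/s})$ with $rF(t_rX_0)\in\frac12+\BZ$. Let $P_0=\exp(t_rX_0)$.

The exponential map is bi-Lipschitz from a neighborhood of $0$ in $\fk$ onto a neighborhood of the identity in $K$. So if $P\in K$ and $\|P-P_0\|\le br^{-1/s}$ with $b\le1$, then
\[
|\xi\cdot rPu-\xi\cdot rP_0u|=O\bigl(r\cdot r^{-(s-1)/s}\cdot br^{-1/s}\bigr)=O(b),
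\]
with a constant independent of $r$ and $b$. For small $b$ this gives $\|\xi\cdot rPu\|_{\BZ}\ge1/4$, so $E_\delta$ contains no translate of $rPu$.

(c) Let $\bar u=\int_KPu\,dP\ne0$, the orthogonal projection of $u$ onto the $K$-fixed vectors of $Z$. The vector $\xi=\bar u/|\bar u|^2$ satisfies $\xi\cdot Pu=1$ for all $P\in K$. Apply Lemma \ref{lma:bohr} with $\Xi=\{\xi\}$ and $\eta=1/4$, and take $r\in\frac12+\BZ$. \qed
\end{dsc}

\begin{rmr}
Integrating \eqref{eq:final} over $P_0$ shows that, for each $r>r_0$, the inequality $\Delta_E(rPu)\ge\kappa$ holds on a set of $P\in K$ of Haar measure at least $\kappa$.
\end{rmr}

\begin{dsc}{\em Proof of Theorem \ref{thm:C1}.}
If (i) fails for $U$, then $\xi\cdot\gamma\equiv1$ on $U$ for some $\xi$, and (ii) fails as in part (c) above.

Assume (i), and let $U,E$ be given. Apply Theorem \ref{thm:corr} with $\caA$ the space of affine functions. Treating the $\xi\in\Xi$ one at a time, shrink $U$ to a ball on which each gradient $\nabla(\xi\cdot\gamma)$ vanishes either identically or nowhere. In the first case $\xi\cdot\gamma$ is constant on $U$, and by (i) it is $0$. Fix $t_0\in U$. Choose $y\in\BR^p$ such that $|\nabla(\xi\cdot\gamma)(t_0)\cdot y|>L$ for each of the finitely many $\xi$ of the second kind. For every $r$ the segment
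\[
\gamma_r(t)=r\gamma(t_0)+t\,D\gamma(t_0)y,\qquad0\le t\le1,
\]
satisfies \eqref{eq:alt}, so it contains a point at which $c\ge3\kappa$. As $r\to\infty$, we have $r\gamma(t_0+ty/r)-\gamma_r(t)\to0$ uniformly in $t$. Now (ii) follows from Lemma \ref{lma:c}. \qed
\end{dsc}

\begin{rmr}\label{rmr:lip}
Let $m=2$ and $k=1$, and consider the graphs of $1$-Lipschitz functions on $[0,1]$, with the uniform metric. The $r$-fold dilate of such a graph can be followed, to within $O(1)$, by a zigzag along the lines $x\pm y\in\frac12+\BZ$. These lines are at distance greater than $1/4$ from $\BZ^2$. So for each $n$, the graphs having a dilate by some $r>n$ at distance greater than $1/4$ from $\BZ^2$ form a dense open set. The same is true of the graphs that are not straight over a given rational interval. By Baire's theorem some graph belongs to all these sets. It satisfies (i), but (ii) fails for the $\frac1{10}$-neighborhood of $\BZ^2$.
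\end{rmr}

\begin{dsc}{\em Proof of Theorem \ref{thm:forms}.}
Let $P(t)$ be the curve of Lemma \ref{lma:curve}, let $\caA$ be spanned by its entries, and take $\Xi,L$ from Theorem \ref{thm:corr}. For $\xi\in\Xi$ let $\Pi_\xi$ be the orthogonal projection of $Z$ onto $\spn(K\xi)$. It commutes with $K$, so its $k$ components are $K$-forms.

As functions of $u$, both $\max_t|\xi\cdot P(t)u|$ and $\osc_t(\xi\cdot P(t)u)$ are seminorms. By Lemma \ref{lma:curve} both have kernel $\ker\Pi_\xi$, so both are equivalent to $|\Pi_\xi u|$. Hence there are $0<a<b$, independent of $u$, such that if the curve $P(t)u$ violates \eqref{eq:alt} for some $\xi\in\Xi$, then $a\le|\Pi_\xi u|\le b$. In that case some component of $\Pi_\xi u$ has length in $[a/\sqrt k,b]$. Multiplication by one of finitely many fixed powers of $2$ brings this length into $[1,2]$.

Let $\varphi_1,\dots,\varphi_J$ be all these multiples of all components of the $\Pi_\xi$. If no $|\varphi_j(u)|$ lies in $[1,2]$, then \eqref{eq:alt} holds, and $\Delta_E(P(t)u)\ge\kappa$ for some $t$.

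For the converse, let $\Xi$ consist of the vectors representing the coordinates of the maps $\varphi_j/4$. If $|\varphi_j(u)|\in[1,2]$ and $P\in K$, then $|\varphi_j(Pu)|\in[1,2]$. So $1/(4\sqrt m)\le|\xi\cdot Pu|\le1/2$ for some $\xi\in\Xi$. Apply Lemma \ref{lma:bohr} with $\eta=1/(4\sqrt m)$. \qed
\end{dsc}

\begin{dsc}{\em Proof of Theorem \ref{thm:exact}.}
Let $C$ be the correlation \eqref{eq:Cf} on $W_u$ with $f=1_E$. The linear map $M\mapsto Mu$ from $\spn K$ to $W_u$ is onto. So the set $\{Mu:M\in\spn K,\ \|M\|<\varepsilon\}$ is open in $W_u$, and it carries an absolutely continuous measure $\psi$.

By Lemma \ref{lma:curve}, the curves $rP(t)u$ satisfy the hypothesis of Proposition \ref{pro:curves} along every ultrafilter with $r\to\infty$. Together with Lemma \ref{lma:pos}, this gives
\[
\lim_{r\to\infty}\int_0^1C(T_{rP(t)u}\psi)\,dt=\bar C>0 .
\]
For each large $r$ there is thus a $t$ with $C(T_{rP(t)u}\psi)>0$. The integrand in \eqref{eq:Cf} is then nonzero for some $x$ and some configuration $Mu$ with $M\in\spn K$ and $\|M-rP(t)\|<\varepsilon$. This says that $x,x+Mu_1,\dots,x+Mu_k\in E$. For the circle of scalars, $M$ is multiplication by a complex number $z$ with $\bigl||z|-r\bigr|<\varepsilon$. \qed
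\end{dsc}

\begin{thebibliography}{FKW}

\bibitem[A1]{A1} T. Austin, \emph{On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems 30 (2010), 321--338.

\bibitem[A2]{A2} T. Austin, \emph{Norm convergence of continuous-time polynomial multiple ergodic averages}, Ergodic Theory Dynam. Systems 32 (2012), 361--382.

\bibitem[Be]{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.

\bibitem[BF]{BF} M. Bj\"orklund and A. Fish, \emph{Equidistribution of dilations of polynomial curves in nilmanifolds}, arXiv:0809.4519.

\bibitem[Bo]{Bo} J. Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\BR^k$}, Israel J. Math. 54 (1986), 307--316.

\bibitem[DKR]{DKR} P. Durcik, V. Kova\v{c} and L. Rimani\'c, \emph{On side lengths of corners in positive density subsets of the Euclidean space}, Int. Math. Res. Not. (2018), 6844--6869.

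\bibitem[FM]{FM} K. Falconer and J. Marstrand, \emph{Plane sets with positive density at infinity contain all large distances}, Bull. London Math. Soc. 18 (1986), 471--474.

\bibitem[Fr]{Fr} N. Frantzikinakis, \emph{A multidimensional Szemer\'edi theorem for Hardy sequences of different growth}, arXiv:1202.4784.

\bibitem[FK]{FK} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. 34 (1978), 275--291.

\bibitem[FKW]{FKW} H. Furstenberg, Y. Katznelson and B. Weiss, \emph{Ergodic theory and configurations in sets of positive density}, in Mathematics of Ramsey Theory, Springer, 1990, 184--198.

\bibitem[Gr]{Gr} R. L. Graham, \emph{Recent trends in Euclidean Ramsey theory}, Discrete Math. 136 (1994), 119--127.

\bibitem[H]{H} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009), 31--49.

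\bibitem[KSS]{KSS} B. Kra, N. Shah and W. Sun, \emph{Equidistribution of dilated curves on nilmanifolds}, arXiv:1712.02907.

\bibitem[LM]{LM} N. Lyall and \'A. Magyar, \emph{Weak hypergraph regularity and applications to geometric Ramsey theory}, Trans. Amer. Math. Soc. Ser. B 9 (2022), 160--207.

\bibitem[MS]{MS} \'A. Magyar and W. Sun, \emph{Spherical point configurations in sets of positive density}, arXiv:2612.46769.

\bibitem[Mo]{Mo} I. D. Morris, \emph{A note on configurations in sets of positive density which occur at all large scales}, arXiv:1301.4209.

\bibitem[T]{T} T. Tao, \emph{Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems 28 (2008), 657--688.

\bibitem[Z]{Z} T. Ziegler, \emph{Nilfactors of $\BR^m$-actions and configurations in sets of positive upper density in $\BR^m$}, J. Anal. Math. 99 (2006), 249--266.

\end{thebibliography}

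\end{document}
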